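\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Stability for the inhomogeneous kinetic FPUT equation]{Stability of Rayleigh-Jeans Equilibria for the Inhomogeneous Kinetic FPUT Equation by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Menegaki and Xiang that nonsingular Rayleigh-Jeans equilibria of the spatially inhomogeneous kinetic FPUT-$\beta$ equation are asymptotically stable under small perturbations with zero local mass and energy. The original proof rests on a description of the low-frequency spectrum and on a hypocoercive energy. We replace both by a duality argument, which uses the dissipation of the adjoint flow and treats all spatial frequencies at once. Under the same hypotheses, it improves the decay rate $t^{-3/5+\delta}$ to the optimal rate $t^{-3/5}$.
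\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the long-time behaviour of the phonon Boltzmann equation for the Fermi-Pasta-Ulam-Tsingou-$\beta$ (FPUT-$\beta$) chain, with transport in space. Menegaki and Xiang \cite{MX} recently proved global existence and algebraic decay near its nonsingular equilibria. We prove their stability theorem by a simpler method, and remove the loss in its decay rate.

The chain consists of particles on a line joined by springs with a weak quartic anharmonicity. Kinetic theory describes it as a gas of phonons which travel and collide in pairs. Long waves collide very rarely. This is the kinetic explanation of the anomalous heat conduction of the chain, and it is also why relaxation is only algebraic. See \cite{GLMreview} for background.

\subsection{The equation and its linearisation}\label{sec:equation}

Identify $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$ with $[0,2\pi)$, and put $\omega(p)=|\sin(p/2)|$ and $v=\omega'$. The equation for $F=F(t,x,p)$, with $x\in\mathbb{R}$ and $p\in\mathbb{T}$, is
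\begin{gather*}
\partial_tF+v\,\partial_xF=\mathcal{C}[F],\\
\mathcal{C}[F](p_0)=\int_0^{2\pi}\sigma\,\big[F_1F_2F_3+F_0F_2F_3-F_0F_1F_3-F_0F_1F_2\big]\,dp_2 .
\end{gather*}
Here $F_j=F(p_j)$ and $\omega_j=\omega(p_j)$. The momenta
\begin{equation}\label{eq:branch}
p_1=\frac{p_2-p_0}{2}+2\arcsin\Big(\tan\frac{|p_2-p_0|}{4}\cos\frac{p_2+p_0}{4}\Big),\qquad p_3=p_0+p_1-p_2,
\end{equation}
taken modulo $2\pi$, parametrise the nontrivial solutions of $\omega_0+\omega_1=\omega_2+\omega_3$, and
\[
\sigma=\frac{\omega_0\omega_1\omega_2\omega_3}{\sqrt{F_+(p_0,p_2)}},\qquad
F_\pm(p,q)=\Big(\cos\frac p2+\cos\frac q2\Big)^2\pm4\,\omega(p)\omega(q).
\]

Fix a Rayleigh-Jeans equilibrium $\ff=(\beta\omega+\gamma)^{-1}$ with $\beta,\gamma>0$. For $F=\ff(1+g)$ the equation reads
\begin{equation}\label{eq:nonlinear}
\partial_tg+v\,\partial_xg=Lg+\N(g),\qquad g(0)=g_0,
\end{equation}
where $Lg$ is the linear part of $\ff^{-1}\mathcal{C}[\ff(1+g)]$ and $\N(g)$ is the sum of its quadratic and cubic parts. With $\widehat h(\xi,p)=\int e^{-ix\xi}h(x,p)\,dx$, the linear flow $S(t)$ is given by
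\[
\widehat{S(t)h}(\xi)=e^{tB(\xi)}\widehat h(\xi),\qquad B(\xi)=L-i\xi v.
\]

We take four facts from \cite{LS,GLM}. They concern the collision operator alone and involve neither $x$ nor $t$. The proof in \cite{MX} also relies on them.

\begin{itemize}
\item[(P1)] The measure $\sigma\,dp_0\,dp_2$ on resonant quadruples is invariant under the exchanges $p_0\leftrightarrow p_1$, $p_2\leftrightarrow p_3$ and $(p_0,p_1)\leftrightarrow(p_2,p_3)$. Hence $\int\mathcal{C}[F]\,dp=\int\omega\,\mathcal{C}[F]\,dp=0$ whenever the double integrals converge absolutely. See \cite[Section 3]{LS} and \cite[Section 1.2]{GLM}.

\item[(P2)] $L$ is bounded, self-adjoint and nonpositive on $L^2(\mathbb{T})$, and $\ker L=\operatorname{span}\{\ff,\omega\ff\}$. See \cite[Theorem 2.2]{LS} and \cite[Section 4, Lemma 1]{GLM}.

\item[(P3)] $L=-a+K$, where $a$ is a function with $a\sim\omega^{5/3}$ and $K=2K_2-K_1$. The integral kernels $K_1,K_2$ are nonnegative and symmetric, and
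\[
K_2(p_0,p_2)\lesssim\frac{\omega_0\omega_1\omega_2\omega_3}{\sqrt{F_+(p_0,p_2)}},\qquad
K_1(p_0,p_1)\lesssim\frac{\omega_0\omega_1\omega_2\omega_3}{\sqrt{F_-(p_0,p_1)}}\,\mathbf{1}_{\{F_-(p_0,p_1)>0\}},
\]
where the other two momenta complete a quadruple \eqref{eq:branch}. See \cite[(4.2) and Lemma 2]{GLM} and \cite[Lemma 3.5]{LS}.

\item[(P4)] The operator $a^{-1/2}Ka^{-1/2}$ is compact on $L^2(\mathbb{T})$. See \cite[Lemmas 3 and 4]{GLM}.
\end{itemize}

\subsection{Main results}

We keep the norms of \cite{MX}:
\[
X_{\mu,r}[h]=\big\|\,\|\omega^\mu\widehat h(\xi)\|_{L^\infty_p}\big\|_{L^r_\xi},\qquad
\|h\|_\X=X_{1/6,1}[h]+X_{1/6,2}[h],\qquad \Y=L^2(a^{-1}dp).
\]
Let $\jp t=10+t$, and let $\Pi$ be the orthogonal projection of $L^2(\mathbb{T})$ onto $\ker L$.

\begin{theorem}[Linear decay]\label{thm:linear}
Let $r\in\{1,2\}$. Suppose that $\Pi g_0(x,\cdot)=0$ for almost every $x$ and that $A_r:=X_{-1/2,r}[g_0]+\|\widehat g_0\|_{L^\infty_\xi\Y}$ is finite. Then, for $t\ge0$,
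\[
X_{1/6,r}[S(t)g_0]\lesssim A_r\jp t^{-2/5},\qquad X_{1/2,r}[S(t)g_0]\lesssim A_r\jp t^{-3/5}.
\]
If $r=2$, then also $\|S(t)g_0\|_{L^2_{x,p}}\lesssim A_2\jp t^{-3/5}$.
\end{theorem}

A \emph{mild solution} of \eqref{eq:nonlinear} is a solution of
\begin{equation}\label{eq:mild}
g(t)=S(t)g_0+\int_0^tS(t-s)\,\N(g(s))\,ds.
\end{equation}

\begin{theorem}[Nonlinear stability]\label{thm:nonlinear}
There is $\varepsilon_0>0$, depending only on $\beta$ and $\gamma$, with the following property. If $\Pi g_0(x,\cdot)=0$ for almost every $x$ and
\[
\varepsilon:=X_{-1/2,1}[g_0]+X_{-1/2,2}[g_0]+\|\widehat g_0\|_{L^\infty_\xi\Y}\le\varepsilon_0,
\]
then \eqref{eq:nonlinear} has exactly one mild solution $g\in C([0,\infty);\X)$. For $r=1,2$ and $t\ge0$ it satisfies
\[
X_{1/6,r}[g(t)]\lesssim\varepsilon\jp t^{-2/5},\qquad
X_{1/2,r}[g(t)]+\|g(t)\|_{L^2_{x,p}}\lesssim\varepsilon\jp t^{-3/5}.
\]
\end{theorem}

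Since $\|\omega^\mu h\|_{L^\infty_{x,p}}\le X_{\mu,1}[h]$, the same rates hold in the weighted $L^\infty_{x,p}$ norms. Theorems \ref{thm:linear} and \ref{thm:nonlinear} contain \cite[Theorems 2 and 3]{MX}, which have $-3/5+\delta$ in place of $-3/5$ and a smallness threshold depending on $\delta>0$. Our rates cannot be improved (Remarks \ref{rem:linear} and \ref{rem:nonlinear}). The description of the low-frequency spectrum in \cite[Theorem 1]{MX} is of independent interest. We neither use it nor reprove it.

\subsection{Difficulties and outline of the proof}

The energy inequality controls only the distance from $g$ to $\ker L$, and only with the degenerate weight $a$. Moreover, transport destroys the condition $\Pi g=0$. In \cite{MX} the component in $\ker L$ is recovered at small $\xi$ by locating two eigenvalues of $B(\xi)$ and estimating their eigenvectors and spectral projections. At the other frequencies it is recovered from a modified energy. Both arguments are then combined with a time-dependent splitting of the momentum domain. We proceed as follows instead.

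\smallskip\noindent
\textbf{(i) Orthogonality is used at time zero.} For $\phi\in\ker L$, the moment $\jp{e^{tB}f,a\phi}$ equals $\jp{f,e^{tB^*}(a\phi)}$. If $\Pi f=0$, this pairing sees the adjoint solution only modulo $\ker L$, which is exactly what the adjoint energy inequality controls. This gives the decay $t^{-1/2}$, uniformly in $\xi$.

\smallskip\noindent
\textbf{(ii) General data reduce to orthogonal data.} For $\xi\ne0$, every element of $\Y$ has the form $f_1+Bf_2$ with $\Pi f_1=\Pi f_2=0$. Since $B$ is bounded and commutes with the flow, (i) gives decay for all data, at the cost of a factor $1+|\xi|^{-1}$. We use (i) on the first half of the time interval and the dual of this bound on the second. The result is the rate $t^{-3/5}$ in $L^2(a\,dp)$, with the locally square-integrable singularity $|\xi|^{-1/5}$.

\smallskip\noindent
\textbf{(iii) Pointwise and nonlinear estimates.} One application of Duhamel's formula turns this into pointwise decay. One inequality for $\sigma$ bounds all quadratic and cubic terms, and a global contraction argument finishes the proof.

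\subsection{Relation to earlier work}

Lukkarinen and Spohn \cite{LS} constructed the linearised operator at the singular equilibrium, classified the collisional invariants and proved the $t^{-3/5}$ decay of the kinetic current correlation. Mellet and Merino-Aceituno \cite{MM} derived the associated fractional diffusion limit. Germain, La and Menegaki \cite{GLM} proved stability of nonsingular equilibria for the homogeneous equation, and Xiang \cite{Xiang} studied the inhomogeneous equation near vacuum.

The closest work is \cite{MX}. We quote none of its results, but the functional setting is theirs. The idea of applying the linear estimate to the nonlinear source, using $\Pi\N(g)=0$, comes from \cite{GLM,MX}. Our passage from $L^2$ to $L^\infty$ is a shorter variant of the absorption argument in \cite[Section 3]{MX}, in the tradition of \cite{Guo}. The inequalities \eqref{eq:product}, \eqref{eq:Fminus} and \eqref{eq:coercive} are known from \cite{LS,GLM}, and we include short proofs.

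Steps (i) and (ii) combine classical devices. Deducing decay from a time-integrated bound goes back to Datko \cite{Datko}, and composing an estimate with its dual goes back to Nash \cite{Nash}. Testing against the adjoint flow is the usual duality between control and observation \cite{TW}; for its use in kinetic theory see, for example, \cite{GL}. The function $\chi$ in Lemma \ref{lem:general} exploits the same nondegeneracy of transport on $\ker L$ as the modified energies of \cite{DMS,MX}.

\subsection{Notation and organisation}

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $\beta$, $\gamma$ and any displayed exponents, and $A\sim B$ if also $B\lesssim A$. For functions of $p$, the symbols $\|\cdot\|_s$ and $\|\cdot\|_a$ denote the norms of $L^s(\mathbb{T})$ and $L^2_a:=L^2(a\,dp)$, and $\jp{\cdot,\cdot}$ is the inner product of $L^2(\mathbb{T})$. Since $a$ is bounded and $\omega/a$ is integrable,
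\begin{equation}\label{eq:norms}
|\jp{f,h}|\le\|f\|_\Y\|h\|_a,\qquad
\|f\|_a\lesssim\|f\|_2\lesssim\|f\|_\Y\lesssim\|\omega^{-1/2}f\|_\infty.
\end{equation}
We denote by $h^\perp$ the component of $h$ orthogonal to $\ker L$ \emph{in $L^2_a$}.

Section \ref{sec:linear} proves Theorem \ref{thm:linear}, and Section \ref{sec:nonlinear} proves Theorem \ref{thm:nonlinear}. Appendix \ref{sec:appendix} derives the required bounds on the collision operator from (P2)--(P4).

\section{Decay of the Linear Semigroup}\label{sec:linear}

Throughout this section $B=B(\xi)$, so that $B^*=B(-\xi)$. Theorem \ref{thm:linear} will follow from a comparison of each Fourier mode with damped free transport.

\begin{proposition}\label{prop:pointwise}
Let $\xi\neq0$ and $\Pi f=0$, and suppose that
\[
M:=\|\omega^{-1/2}f\|_\infty+\mathbf{1}_{\{|\xi|\le1\}}|\xi|^{-1/5}\|f\|_\Y<\infty.
\]
Then, for $t\geq0$,
\[
\big\|\omega^{1/6}\big(e^{tB}f-e^{-t(a+i\xi v)}f\big)\big\|_\infty\lesssim M\jp t^{-3/5}.
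\]
\end{proposition}

We use the following time-independent estimates, proved in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:K}
Whenever the right-hand sides are finite,
\begin{align}
\|\omega^{-3/2}Kh\|_\infty&\lesssim\min\big\{\|h\|_3,\ \|h\|_1^{1/2}\|h\|_\infty^{1/2}\big\},\label{eq:Kinfty}\\
\|\omega^{\nu-1/24}a^{-1}Kh\|_2&\lesssim\|\omega^\nu h\|_2,\qquad 0<\nu\le5/6.\label{eq:K2}
\end{align}
Moreover, for $h\in L^2(\mathbb{T})$,
\begin{equation}\label{eq:coercive}
-\jp{Lh,h}\gtrsim\|h^\perp\|_a^2.
\end{equation}
\end{lemma}

By \eqref{eq:K2} with $\nu=1/24$, the operator $L$ is bounded on $\Y$. By \eqref{eq:Kinfty} and $\omega^{-1/6}\in L^3$, it is also bounded on $\omega^{-1/6}L^\infty$. Hence $t\mapsto e^{tB}$ is a smooth family of bounded operators on both spaces.

For $h\in L^2$ we have $\frac{d}{dt}\|e^{tB}h\|_2^2=2\jp{Le^{tB}h,e^{tB}h}$. So $\|e^{tB}h\|_2$ is nonincreasing, and \eqref{eq:coercive} gives
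\begin{equation}\label{eq:dissipation}
\int_0^\infty\|(e^{tB}h)^\perp\|_a^2\,dt\lesssim\|h\|_2^2.
\end{equation}
This holds uniformly in $\xi$, and therefore also for $B^*$.

\subsection{Orthogonal data}

\begin{lemma}\label{lem:orthogonal}
If $f\in\Y$ and $\Pi f=0$, then $\|e^{tB}f\|_2\lesssim\jp t^{-1/2}\|f\|_\Y$, uniformly in $\xi\in\mathbb{R}$.
\end{lemma}

\begin{proof}
Set $g(t)=e^{tB}f$, and let $\phi_1,\phi_2$ be an $L^2_a$-orthonormal basis of $\ker L$. Then
\[
\|g\|_a^2=\|g^\perp\|_a^2+\sum_{j=1,2}|\jp{g,a\phi_j}|^2.
\]
Put $u_j(t)=e^{tB^*}(a\phi_j)$. Since $u_j-u_j^\perp\in\ker L$ and $\Pi f=0$,
\[
|\jp{g(t),a\phi_j}|=|\jp{f,u_j(t)}|=|\jp{f,u_j(t)^\perp}|\le\|f\|_\Y\|u_j(t)^\perp\|_a.
\]
Applying \eqref{eq:dissipation} to $g$, $u_1$ and $u_2$, we obtain
\begin{equation}\label{eq:integrated}
\int_0^\infty\|g(t)\|_a^2\,dt\lesssim\|f\|_\Y^2.
\end{equation}

To remove the weight, we differentiate the $\Y$ norm. By \eqref{eq:K2} and H\"older's inequality,
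\[
\|a^{-1}Kg\|_2\lesssim\|\omega^{1/24}g\|_2\lesssim\|g\|_2^{19/20}\|g\|_a^{1/20}.
\]
Multiplication by $i\xi v$ is skew-adjoint on $\Y$, so Young's inequality gives
\[
\frac{d}{dt}\|g\|_\Y^2=-2\|g\|_2^2+2\operatorname{Re}\jp{a^{-1}Kg,g}\le-\|g\|_2^2+C\|g\|_a^2.
\]
We integrate and use \eqref{eq:integrated} to get $\int_0^\infty\|g\|_2^2\,dt\lesssim\|f\|_\Y^2$. Since $\|g(t)\|_2$ is nonincreasing,
\[
(1+t)\|g(t)\|_2^2\le\|f\|_2^2+\int_0^t\|g(s)\|_2^2\,ds\lesssim\|f\|_\Y^2.\qedhere
\]
\end{proof}

\subsection{General data and the improved rate}

\begin{lemma}\label{lem:general}
If $\xi\ne0$ and $\psi\in\Y$, then $\|e^{tB}\psi\|_2\lesssim(1+|\xi|^{-1})\jp t^{-1/2}\|\psi\|_\Y$.
\end{lemma}

\begin{proof}
The map $\phi\mapsto\Pi(\omega v^2\phi)$ is positive definite on the two-dimensional space $\ker L$, because $\omega v^2>0$ almost everywhere. So there is $\phi\in\ker L$ with $\Pi(\omega v^2\phi)=\Pi\psi$ and $\|\phi\|_\infty\lesssim\|\psi\|_\Y$. Let $\chi=\omega v\phi$. Then $B\chi=L\chi-i\xi\,\omega v^2\phi$, and hence
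\[
\psi=f+\frac i\xi B\chi,\qquad\text{where}\quad f:=\psi-\omega v^2\phi-\frac i\xi L\chi.
\]
We have $\Pi f=0$, by the choice of $\phi$ and because $\Pi L=0$. We also have $\Pi\chi=0$, because $\chi$ is odd under $p\mapsto2\pi-p$ and the elements of $\ker L$ are even. Since $\omega\in\Y$ and $L$ is bounded on $\Y$,
\[
\|\chi\|_\Y\lesssim\|\psi\|_\Y,\qquad\|f\|_\Y\lesssim(1+|\xi|^{-1})\|\psi\|_\Y.
\]
Finally, $e^{tB}\psi=e^{tB}f+i\xi^{-1}Be^{tB}\chi$ and $\|B\|_{L^2\to L^2}\lesssim1+|\xi|$. The claim follows from Lemma \ref{lem:orthogonal}, applied to $f$ and to $\chi$.
\end{proof}

\begin{lemma}\label{lem:improved}
If $\xi\ne0$, $f\in\Y$ and $\Pi f=0$, then $\|e^{tB}f\|_a\lesssim(1+|\xi|^{-1})^{1/5}\jp t^{-3/5}\|f\|_\Y$.
\end{lemma}

\begin{proof}
Let $\psi=a\,e^{2tB}f$, so that $\|\psi\|_\Y=\|e^{2tB}f\|_a$. We bound $e^{tB}f$ by Lemma \ref{lem:orthogonal}. We bound $e^{tB^*}\psi$ both by contractivity and by Lemma \ref{lem:general} at frequency $-\xi$. This gives
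\[
\|e^{2tB}f\|_a^2=\jp{e^{tB}f,e^{tB^*}\psi}
\lesssim\frac{\|f\|_\Y}{\jp t^{1/2}}\,\min\Big\{1,\frac{1+|\xi|^{-1}}{\jp t^{1/2}}\Big\}\,\|e^{2tB}f\|_a.
\]
It remains to use $\min\{1,y\}\le y^{1/5}$.
\end{proof}

\subsection{Pointwise decay}

\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
Write $e^{tB}f=u(t)+w(t)$ with $u(t)=e^{-t(a+i\xi v)}f$. We have $|u(t)|\le M\omega^{1/2}e^{-ct\omega^{5/3}}$ for some $c>0$. Rescaling $p$ by $t^{3/5}$ near the endpoints gives
\begin{equation}\label{eq:free}
\|\omega^\mu u(t)\|_s\lesssim M\jp t^{-\frac35(\mu+\frac12+\frac1s)},\qquad\mu\ge0,\quad1\le s\le\infty.
\end{equation}
In particular $\|u(t)\|_2$ and $\|u(t)\|_1^{1/2}\|u(t)\|_\infty^{1/2}$ are both $\lesssim M\jp t^{-3/5}$. By \eqref{eq:Kinfty}, Lemma \ref{lem:improved} and \eqref{eq:norms}, it follows that
\begin{equation}\label{eq:inputs}
\|\omega^{-3/2}Ku(t)\|_\infty+\|w(t)\|_a\lesssim M\jp t^{-3/5}.
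\end{equation}

Fix $T>0$ and put $m=\sup_{t\le T}\jp t^{3/5}\|\omega^{1/6}w(t)\|_\infty$. This is finite because $B$ is bounded on $\omega^{-1/6}L^\infty$. H\"older's inequality with exponents $6$ and $6/5$ gives
\[
\|w\|_3^3=\int(\omega^{1/6}|w|)^{8/3}(\omega^{5/6}|w|)^{1/3}\omega^{-13/18}\,dp
\lesssim\|\omega^{1/6}w\|_\infty^{8/3}\|w\|_a^{1/3},
\]
since $\omega^{-13/15}$ is integrable. So \eqref{eq:Kinfty} and \eqref{eq:inputs} yield
\[
\|\omega^{-3/2}Kw(t)\|_\infty\lesssim m^{8/9}M^{1/9}\jp t^{-3/5},\qquad t\le T.
\]
We insert these bounds in Duhamel's formula
\[
w(t)=\int_0^te^{-(t-s)(a+i\xi v)}K\big(u(s)+w(s)\big)\,ds.
\]
As $\omega^{1/6}\omega^{3/2}\sim a$, we find for $t\le T$ that
\[
\omega^{1/6}|w(t)|\lesssim\big(M+m^{8/9}M^{1/9}\big)\int_0^ta\,e^{-(t-s)a}\jp s^{-3/5}\,ds.
\]
The last integral is $\lesssim\jp t^{-3/5}$, uniformly in $p$. Indeed, $a\,e^{-(t-s)a}$ is $\lesssim\jp t^{-1}$ on $[0,t/2]$, and its integral over $[t/2,t]$ is at most $1$. Thus $m\lesssim M+m^{8/9}M^{1/9}$, and so $m\lesssim M$ with a constant independent of $T$.
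\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By \eqref{eq:norms}, $\widehat g_0\in L^r_\xi L^2_p\cap L^\infty_\xi L^2_p\subset L^2_{\xi,p}$. For almost every $\xi$, the function $f=\widehat g_0(\xi)$ satisfies the hypotheses of Proposition \ref{prop:pointwise}. Let $M(\xi)$ be the corresponding constant. We combine the proposition with \eqref{eq:free}, using $\omega\le1$ and $\omega^{-1/6}\in L^2$:
\[
\|\omega^{1/6}e^{tB}f\|_\infty\lesssim M(\xi)\jp t^{-2/5},\qquad
\|\omega^{1/2}e^{tB}f\|_\infty+\|e^{tB}f\|_2\lesssim M(\xi)\jp t^{-3/5}.
\]
Since $|\xi|^{-1/5}\in L^r(-1,1)$, we have $\|M\|_{L^r_\xi}\lesssim A_r$. Taking $L^r_\xi$ norms, and using Plancherel's theorem for the $L^2_{x,p}$ bound, proves the theorem.
\end{proof}

\begin{remark}\label{rem:linear}
The rates are attained. Take $g_0=\zeta(x)\,\omega^{1/2}v$ with $\zeta\neq0$ a Schwartz function, so that $\Pi g_0=0$ by parity. For large $t$, on the set $\{t^{-3/5}\le\omega\le2t^{-3/5}\}$ we have $|u|\sim|\widehat\zeta(\xi)|\,t^{-3/10}$, whereas $|w|\lesssim M(\xi)\,t^{-1/2}$. Restricting each norm in Theorem \ref{thm:linear} to this set gives a matching lower bound.
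\end{remark}

\section{Nonlinear Stability}\label{sec:nonlinear}

Besides $\|\cdot\|_\X$ we use the norms
\begin{align*}
\|h\|_\W&=X_{1/2,1}[h]+X_{1/2,2}[h]+\|h\|_{L^2_{x,p}},\\
\|h\|_\D&=X_{-1/2,1}[h]+X_{-1/2,2}[h]+\|\widehat h\|_{L^\infty_\xi\Y}.
\end{align*}
They satisfy $\|h\|_\W\lesssim\|h\|_\X\le\|h\|_\D$, and Theorem \ref{thm:linear} gives
\begin{equation}\label{eq:linear}
\jp t^{2/5}\|S(t)h\|_\X+\jp t^{3/5}\|S(t)h\|_\W\lesssim\|h\|_\D\qquad\text{if }\Pi h=0.
\end{equation}
Free transport is a group of isometries of $\X$, strongly continuous by dominated convergence in $\xi$, and $L$ is bounded on $\X$. So $S(t)$ is a strongly continuous semigroup on $\X$, of norm at most $e^{Ct}$.

\begin{lemma}\label{lem:nonlinear}
Let $g,h\in\X$ with $\|g\|_\W,\|h\|_\W\le R$. Then $\Pi\N(g)=0$ and
\[
\|\N(g)-\N(h)\|_\D\lesssim(R+R^2)\|g-h\|_\W.
\]
\end{lemma}

\begin{proof}
We have $F_+(p_0,p_2)\ge4\omega_0\omega_2$ by definition, and $\omega_1\omega_2\omega_3\le4\omega_0$ by \eqref{eq:product}. Therefore
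\begin{equation}\label{eq:sigma}
\sigma\prod_{j=0}^3\omega_j^{-1/2}\le\Big(\frac{\omega_0\omega_1\omega_2\omega_3}{4\omega_0\omega_2}\Big)^{1/2}\le\omega_0^{1/2}\omega_2^{-1/2},
\end{equation}
and the right-hand side is integrable in $p_2$.

The difference $\N(g)-\N(h)$ is a finite sum of terms
\[
E(x,p_0)=\int_0^{2\pi}\sigma\,c(p_0,p_2)\prod_{j\in I}h^{(j)}(x,p_j)\,dp_2.
\]
Here $I\subset\{0,1,2,3\}$ has two or three elements, and $c$ is bounded because $\ff\sim1$. One of the $h^{(j)}$ is $g-h$, and each of the others is $g$ or $h$. Put $m_j(\xi)=\|\omega^{1/2}\widehat{h^{(j)}}(\xi)\|_\infty$, and let $m$ be the convolution of the $m_j$, $j\in I$. By \eqref{eq:norms}, \eqref{eq:sigma} and $\omega\le1$,
\[
\|\widehat E(\xi)\|_\Y\lesssim\|\omega^{-1/2}\widehat E(\xi)\|_\infty\lesssim m(\xi).
\]
Young's convolution inequality bounds the $L^1$, $L^2$ and $L^\infty$ norms of $m$ by $\prod_{j\in I}\|m_j\|_{L^1\cap L^2}$. Hence $\|E\|_\D\lesssim\prod_{j\in I}\|h^{(j)}\|_\W$, which proves the estimate.

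For almost every $x$, the function $F=\ff(1+g)$ satisfies $\omega^{1/2}F\in L^\infty_p$. By \eqref{eq:sigma} the integrals in (P1) converge absolutely, so $\Pi(\ff^{-1}\mathcal{C}[F])=0$. Since $\Pi Lg=0$, we get $\Pi\N(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Let $\Z$ be the Banach space of those $g\in C([0,\infty);\X)$ for which
\[
\|g\|_\Z=\sup_{t\ge0}\Big(\jp t^{2/5}\|g(t)\|_\X+\jp t^{3/5}\|g(t)\|_\W\Big)<\infty.
\]
Let $\Phi(g)$ be the right-hand side of \eqref{eq:mild}. By Lemma \ref{lem:nonlinear}, the map $\N:\X\to\X$ is Lipschitz on bounded sets, so $\Phi(g)\in C([0,\infty);\X)$. If $\|g\|_\Z,\|h\|_\Z\le R\le1$, the same lemma gives
\[
\|\N(g(s))-\N(h(s))\|_\D\lesssim R\,\jp s^{-6/5}\|g-h\|_\Z.
\]
This difference is annihilated by $\Pi$, so \eqref{eq:linear} applies to it. Splitting at $t/2$ shows that
\[
\int_0^t\jp{t-s}^{-b}\jp s^{-6/5}\,ds\lesssim\jp t^{-b},\qquad b\in\{2/5,\,3/5\}.
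\]
Hence there is a constant $C_1\ge1$ such that
\[
\|\Phi(0)\|_\Z\le C_1\varepsilon,\qquad\|\Phi(g)-\Phi(h)\|_\Z\le C_1R\,\|g-h\|_\Z.
\]
Take $\varepsilon_0=(2C_1)^{-2}$ and $R=2C_1\varepsilon$, so that $C_1R\le1/2$. Then $\Phi$ maps the closed ball of radius $R$ in $\Z$ into itself and is a contraction there. Its fixed point is a global mild solution with the stated decay.

For uniqueness, let $g,h\in C([0,T];\X)$ be any two mild solutions with the same datum. Both are bounded in $\X$, so $\|g(t)-h(t)\|_\X\le C\int_0^t\|g(s)-h(s)\|_\X\,ds$ on $[0,T]$ for some $C$. Gr\"onwall's inequality gives $g=h$.
\end{proof}

\begin{remark}\label{rem:nonlinear}
The proof also shows that $\|g-S(\cdot)g_0\|_\Z\lesssim\varepsilon^2$. So small multiples of the datum in Remark \ref{rem:linear} attain the rates of Theorem \ref{thm:nonlinear}.
\end{remark}

\appendix

\section{Estimates for the collision operator}\label{sec:appendix}

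We prove Lemma \ref{lem:K}. Both bounds on $K$ come from one pointwise bound on its kernel.

\subsection{A pointwise bound on the kernel}

First, every quadruple \eqref{eq:branch} satisfies
\begin{equation}\label{eq:product}
\omega_1\omega_2\omega_3\le4\omega_0.
\end{equation}
To see this, put $D=(p_2-p_0)/4$, $\Sigma=(p_2+p_0)/4$ and $\alpha=\arcsin(\tan|D|\cos\Sigma)$. Then
\begin{align*}
\omega_1\omega_3&=|\sin(\alpha+D)\sin(\alpha-D)|=|\sin^2\alpha-\sin^2D|\\
&=\tan^2D\;|\cos^2\Sigma-\cos^2D|=\omega_0\omega_2\tan^2D.
\end{align*}
Since $\omega_2\le\omega_0+\omega_2=2\sin\Sigma\cos D\le2\cos D$, we obtain \eqref{eq:product}.

Next, for each $p\in(0,2\pi)$ there are two points $r_\pm(p)$ such that
\begin{equation}\label{eq:Fminus}
F_-(p,q)\ge2\,\omega(p)\min_\pm|q-r_\pm(p)|\qquad\text{whenever }F_-(p,q)>0.
\end{equation}
Indeed, put $y=\cos(p/2)$ and $z=\cos(q/2)$. Then $\partial_qF_-=-(y+z)\,\omega(q)-2\omega(p)z$, and therefore
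\[
-(y+z)\,\partial_qF_-=\omega(q)F_-+2\omega(p)\big(1+yz+\omega(q)^2\big).
\]
We have $1+yz\ge|y+z|$, so the right-hand side is at least $2\omega(p)|y+z|$ wherever $F_-\ge0$. On the interval $0<q<2\pi-p$ we have $y+z>0$, so $\partial_qF_-\le-2\omega(p)$ wherever $F_-\ge0$. Also $F_-(p,0)>0>F_-(p,2\pi-p)$. Hence $F_-(p,\cdot)$ has exactly one zero $r_-$ in this interval. It is negative to the right of $r_-$ and at least $2\omega(p)(r_--q)$ to the left. The other interval follows from the symmetry $F_-(2\pi-p,2\pi-q)=F_-(p,q)$. This proves \eqref{eq:Fminus}.

Let $d(p,q)$ be the distance from $q$ to the set $\{0,r_-(p),r_+(p),2\pi\}$. Then
\begin{equation}\label{eq:d}
d(p,q)\lesssim\omega(q),\qquad\sup_p\int_0^{2\pi}d(p,q)^{-s}\,dq<\infty\quad\text{for }0\le s<1.
\end{equation}
Inserting \eqref{eq:product}, \eqref{eq:Fminus} and $F_+(p,q)\ge4\omega(p)\omega(q)$ in (P3), we conclude that
\begin{equation}\label{eq:kernel}
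|K(p,q)|\lesssim\omega(p)^{3/2}\,d(p,q)^{-1/2}.
\end{equation}

\subsection{Mapping properties of $K$}

\begin{proof}[Proof of \eqref{eq:Kinfty}]
By \eqref{eq:kernel}, we must bound $\int d(p,q)^{-1/2}|h(q)|\,dq$ uniformly in $p$. H\"older's inequality and \eqref{eq:d} with $s=3/4$ bound it by $C\|h\|_3$. Splitting at $d=\lambda$ bounds it by $C\lambda^{1/2}\|h\|_\infty+\lambda^{-1/2}\|h\|_1$, and we take $\lambda=\|h\|_1/\|h\|_\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:K2}]
Let $\theta=2\nu/3\in(0,5/9]$. The kernel is symmetric, so we may use \eqref{eq:kernel} in both variables:
\[
|K(p,q)|=|K(p,q)|^{1-\theta}|K(q,p)|^\theta
\lesssim\omega(p)^{3/2-\nu}\,d(p,q)^{-(1-\theta)/2}\;\omega(q)^\nu\,d(q,p)^{-\theta/2}.
\]
The Cauchy-Schwarz inequality in $q$ and \eqref{eq:d} with $s=1-\theta$ give
\[
\big|\omega^{\nu-1/24}a^{-1}Kh\big|^2(p)\lesssim\int_0^{2\pi}\omega(p)^{-5/12}\,d(q,p)^{-\theta}\,|\omega(q)^\nu h(q)|^2\,dq.
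\]
Since $d(q,p)\lesssim\omega(p)$ and $5/12+5/9=35/36$, we have $\omega(p)^{-5/12}d(q,p)^{-\theta}\lesssim d(q,p)^{-35/36}$. Integrating in $p$ and using \eqref{eq:d} again proves the claim.
\end{proof}

\subsection{Weighted coercivity}

Inequality \eqref{eq:coercive} is \cite[Proposition 4.1]{GLM} in the form used in \cite{MX}. We include the compactness argument because it matters that orthogonality is taken in $L^2_a$.

\begin{proof}[Proof of \eqref{eq:coercive}]
The operator $\mathscr{K}=a^{-1/2}Ka^{-1/2}$ is self-adjoint, and compact by (P4). For $h\in L^2$,
\[
\jp{(I-\mathscr{K})a^{1/2}h,\,a^{1/2}h}=-\jp{Lh,h}\ge0.
\]
As $a^{1/2}L^2$ is dense in $L^2$, it follows that $I-\mathscr{K}\ge0$.

Suppose that $\mathscr{K}w=w$. Then $h=a^{-1/2}w$ satisfies $\omega^{5/6}h\in L^2$ and $h=a^{-1}Kh$. Applying \eqref{eq:K2} successively with $\nu=\frac{20}{24},\frac{19}{24},\dots,\frac1{24}$ shows that $h\in L^2$, and so $h\in\ker L$. The converse is immediate, so $\ker(I-\mathscr{K})=a^{1/2}\ker L$.

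The spectral theorem for compact operators now gives $\jp{(I-\mathscr{K})w,w}\gtrsim\operatorname{dist}(w,a^{1/2}\ker L)^2$ for all $w\in L^2$. For $w=a^{1/2}h$ this distance equals $\|h^\perp\|_a$.
\end{proof}

\end{document}
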